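\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Relations between $p$-log-Sobolev constants]{On the relations between $p$-log-Sobolev constants}
\author{Claude}
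\date{Autonomous unpublished manuscript}

\begin{abstract}
Mossel, Oleszkiewicz and Sen proved that the optimal constant $C_p$ in the $p$-log-Sobolev inequality of a reversible Markov chain is non-decreasing in $p\in[0,2]$. We strengthen their theorem by showing that on $(1,2]$ the reciprocal $1/C_p$ is a concave function of $p^2/(p-1)$, and we prove that no further relation holds. More precisely, we characterize the functions $p\mapsto C_p$ which arise from families of reversible chains. On $[0,1]$ every non-decreasing left-continuous function arises. We also obtain the corresponding characterization without reversibility, for all exponents.

Finally, for $p<1$ we show that the Poincar\'e inequality implies the $p$-log-Sobolev inequality with a loss depending only on $p$ and the number $n$ of states. For all $0\le q<p<1$ the worst ratio $C_p/C_q$ over reversible chains on $n$ states is $(1-p)^{-n+O(\log n)}$.
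\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Gross \cite{Gross} showed that hypercontractivity of a Markov semigroup is governed by a family of functional inequalities, one for each exponent $p>1$. Bakry \cite{Bakry} extended the family to all real $p$; the exponents $p<1$ govern reverse hypercontractivity. These $p$-log-Sobolev inequalities include the Poincar\'e inequality ($p=0$), the modified log-Sobolev inequality ($p=1$, see \cite{BT}) and the standard one ($p=2$). For a diffusion the chain rule makes all the inequalities with $p\ne0$ identical. For a Markov chain they differ, and one wants to know what each of them says about the others.

Let $C_p$ be the optimal constant at the exponent $p$, normalized as in Definition~\ref{def:ls} below, and let $p'=p/(p-1)$. For reversible chains $C_p=C_{p'}$, so only $p\in[0,2]$ matters. The main theorem of Mossel, Oleszkiewicz and Sen \cite[Theorem 1.7]{MOS}, from which they deduce their reverse hypercontractive estimates, states that
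\begin{equation}\label{eq:mos}
C_q\le C_p\qquad\text{for }0\le q\le p\le2 .
\end{equation}
They also proved a partial converse \cite[Proposition 3.3]{MOS},
\begin{equation}\label{eq:mos2}
C_p\le\frac{qq'}{pp'}\,C_q\qquad\text{for }1<q\le p\le2,
\end{equation}
and asked on which intervals of exponents the inequalities are equivalent up to constants \cite[Section 12]{MOS}.

Two later results are closest to ours. Gu and Polyanskiy \cite[Appendix D]{GP} observed that $1/(pp'C_p)$ is a concave function of $1/p\in(0,1)$, with or without reversibility. Polaczyk \cite{Pol} used birth-and-death chains on $\mathbb N$ to show that the inequalities are not equivalent on any subinterval of $(0,1]$, which answers the question of \cite{MOS}. Related work includes the comparison of $C_1$ and $C_2$ for sparse chains \cite{STY} and the separations between various entropy contraction rates in \cite{Munch,CCGP}.

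In this paper we determine which functions $p\mapsto C_p$ occur. It turns out that the list of relations above is incomplete. We find the missing one, and we prove that with it the list is complete. We then solve the same problem for non-reversible chains.

\subsection{General setup}
A \emph{chain} consists of a finite set $\Omega$ with at least two points, a probability measure $\mu$ of full support, and a generator
\[
Lf(y)=\sum_{z\in\Omega}r(y,z)\big(f(y)-f(z)\big),\qquad r(y,z)\ge0,
\]
for which $\mu$ is invariant. The chain is \emph{reversible} if $\mu(y)r(y,z)$ is symmetric in $y,z$. Expectation, variance and the entropy $\Ent(f)=\E f\log f-\E f\log\E f$ refer to $\mu$. We write $\e(f,g)=\E[fLg]$, $T_t=e^{-tL}$ and $\mu_*=\min_y\mu(y)$. Let $\Rh=\R\cup\{\infty\}$ be the one-point compactification of the line, with $1/0=\infty$ and $1/\infty=0$.

\begin{definition}\label{def:ls}
For $p\in\R\setminus\{0,1\}$, a chain satisfies \emph{$p$-logSob with constant $C$} if
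\[
\Ent(f^p)\le\frac C4\,pp'\,\e(f^{p-1},f)
\]
for all $f>0$. For $p=0$, $p=1$ and $p=\infty$ we use, respectively, the limiting inequalities
\[
\Var(\log f)\le-\frac C2\e(1/f,f),\quad
\Ent(f)\le\frac C4\e(\log f,f),\quad
\Ent(f)\le\frac C4\e(f,\log f).
\]
\end{definition}

\begin{definition}
For a non-empty family of chains, let $C_p\in(0,\infty]$ be the least constant with which all its members satisfy $p$-logSob. The \emph{profile} of the family is the function $\lambda(p)=4/C_p$. We also call $\Lambda(u)=\lambda(1/u)$, $u\in\Rh$, the profile; the capital letter always signals the variable $u=1/p$.
\end{definition}

A single chain is a family with one member. The inequalities tensorize, so the profile of a countable family is also the profile of one semigroup, namely the tensor product of its members acting on functions of finitely many coordinates.

\subsection{Profiles of reversible chains}
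Our main result is the following.

\begin{theorem}\label{thm:rev}
A function $\lambda:[0,2]\to[0,\infty)$ is the profile of a family of reversible chains if and only if
\begin{enumerate}
\item[(i)] $\lambda$ is non-increasing and left-continuous, and
\item[(ii)] there is a concave function $\phi:(0,\infty)\to[0,\infty)$ such that $\lambda(p)=\phi(pp')$ for all $p\in(1,2]$.
\end{enumerate}
Every such $\lambda$ is a pointwise limit of profiles of single reversible chains.
\end{theorem}

The monotonicity in (i) is \eqref{eq:mos}. Condition (ii) and the sufficiency of the two conditions are new, as far as we know. If $\phi\ge0$ is concave on $(0,\infty)$, then $\phi(\xi)$ is non-decreasing and $\phi(\xi)/\xi$ is non-increasing. Hence (ii) contains both \eqref{eq:mos} on $(1,2]$ and \eqref{eq:mos2}. It also gives the optimal interpolation between two exponents.

\begin{corollary}\label{cor:three}
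Let $1<q<r<p\le2$ and define $\theta\in(0,1)$ by $rr'=\theta pp'+(1-\theta)qq'$. Every reversible chain satisfies
\[
\frac1{C_r}\ge\frac{\theta}{C_p}+\frac{1-\theta}{C_q}.
\]
For any values of $C_p$ and $C_q$ allowed by \eqref{eq:mos} and \eqref{eq:mos2}, equality holds for some family of reversible chains.
\end{corollary}

\begin{remark}
Condition (ii) does not follow from the earlier relations. Let $\lambda(p)=\min\{6,\,pp'+1+1/(pp')\}$ on $(1,2]$ and $\lambda=6$ on $[0,1]$. This function satisfies \eqref{eq:mos} and \eqref{eq:mos2}. It also has the concavity property of \cite{GP}, since with $y=u(1-u)$ the second derivative of $1+y+y^2$ in $u$ is $-12y$. But it is strictly convex in $pp'$ near $p=2$, so it is not a profile.
\end{remark}

Below $p=1$, in contrast, monotonicity is the only relation. The next corollary contains the non-equivalence found by Polaczyk \cite{Pol}, and it allows the constants to be prescribed exactly.

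\begin{corollary}\label{cor:any}
Every non-decreasing left-continuous function from $[0,1]$ to $(0,\infty]$ equals $p\mapsto C_p$ for some family of reversible chains. Moreover, given $0\le p_1<\dots<p_k\le1$ and $0<c_1<\dots<c_k<\infty$, there is a single reversible chain with $C_{p_i}=c_i$ for all $i$.
\end{corollary}

\subsection{Profiles of non-reversible chains}
Without reversibility the symmetry $C_p=C_{p'}$ is lost, and all exponents have to be considered.

\begin{theorem}\label{thm:gen}
A function $\Lambda:\Rh\to[0,\infty)$ is the profile of a family of chains if and only if it is upper semicontinuous and
\begin{enumerate}
\item[(a)] $u\Lambda(u)$ is non-decreasing on $(0,\infty)$,
\item[(b)] $(1-u)\Lambda(u)$ is non-increasing on $(-\infty,1)$,
\item[(c)] $u(1-u)\Lambda(u)$ is concave on $(0,1)$.
\end{enumerate}
Every such $\Lambda$ is a pointwise limit of profiles of single chains.
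\end{theorem}

Thus the sharp substitute for \eqref{eq:mos} without reversibility is $qC_q\le pC_p$ for $0<q\le p<\infty$.

\begin{remark}
The new part of Theorem~\ref{thm:gen} is sufficiency. The necessity of (c) is the observation of \cite{GP} quoted above. Conditions (a) and (b) come from a classical monotonicity property of power divergences (see \cite{LV}), and comparisons of this kind with $u=1/2$ appear in \cite{Bakry,DSC}.
\end{remark}

\subsection{Application: the largest gap between two constants}
A result of Diaconis and Saloff-Coste, recalled in \eqref{eq:dsc} below, gives
\begin{equation}\label{eq:dsc2}
C_p\le\Big(1+\frac12\log\frac1{\mu_*}\Big)C_0,\qquad 0\le p\le2,
\end{equation}
for reversible chains. For $p\ge1$ the dependence on $\mu_*$ cannot be replaced by a dependence on the number of states: the three-point chains of M\"unch \cite{Munch} have $C_1/C_0\to\infty$. We show that for $p<1$ it can, and we find the exact exponential rate.

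\begin{theorem}\label{thm:n}
Let $0\le q<p<1$. There is a constant $K=K(p,q)$ such that:
\begin{enumerate}
\item[(i)] every reversible chain on $n$ points satisfies $C_p\le Kn(1-p)^{-n}C_0$;
\item[(ii)] for every $n\ge K$ there is an irreducible reversible chain on $n$ points with
\[
\frac{C_p}{C_q}\ge n^{-K}(1-p)^{-n}\qquad\text{and}\qquad\frac{C_p}{C_q}\ge\frac1K\log\frac1{\mu_*}.
\]
\end{enumerate}
\end{theorem}

In view of \eqref{eq:dsc2}, two arbitrarily close exponents in $[0,1)$ can be as far apart, in order of magnitude, as the Poincar\'e inequality and the standard log-Sobolev inequality.

Section~\ref{sec:comp} proves the necessity parts of Theorems~\ref{thm:rev} and~\ref{thm:gen}. For sufficiency we write an admissible function as an infimum of elementary ones, and we realize each of these on a network with three vertices. Section~\ref{sec:net} shows that networks are limits of chains, and Section~\ref{sec:elem} constructs the networks. Theorem~\ref{thm:n} is proved in Section~\ref{sec:n}.

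\section{Comparison of Dirichlet forms}\label{sec:comp}

The following theorem strengthens, in the range $(1,2]$, the extension of the Stroock--Varopoulos inequality given in \cite[Theorem 2.1]{MOS}.

\begin{theorem}\label{thm:sv}
For every reversible chain and every $g>0$ there is a concave function $\psi_g:(0,\infty)\to[0,\infty)$ such that
\[
pp'\,\e(g^{1/p'},g^{1/p})=\psi_g(pp')\qquad\text{for all }p\in(1,2].
\]
\end{theorem}

We first write the Dirichlet forms as sums of non-negative terms. For $u\in\R$ and $s,t>0$ let
\begin{equation}\label{eq:Phi}
\Phi_u(s,t)=\int_s^t(t-\tau)\Big(\frac\tau s\Big)^{u-1}\frac{d\tau}{\tau}
=\frac{(1-u)s+ut-s^{1-u}t^u}{u(1-u)},
\end{equation}
where the last expression is extended to $u=0,1$ by continuity. The function $\Phi_u$ is non-negative, homogeneous of degree one, and convex in $t$, and it vanishes for $s=t$. We have $\Phi_u(s,t)=\Phi_{1-u}(t,s)$ and
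\[
\Phi_{1/2}(s,t)=2(\sqrt s-\sqrt t)^2,\qquad\Phi_1(s,t)=t\log(t/s)-t+s .
\]
Its symmetrization is
\begin{equation}\label{eq:Psi}
\Psi_u(s,t)=\Phi_u(s,t)+\Phi_u(t,s)=\frac{(s^u-t^u)(s^{1-u}-t^{1-u})}{u(1-u)} .
\end{equation}

It is convenient not to normalize the measure. We specify a chain by \emph{masses} $m(y)>0$ and \emph{flows} $Q(y,z)\ge0$ satisfying $\sum_zQ(y,z)=\sum_zQ(z,y)$ for each $y$. The rates are $r(y,z)=Q(y,z)/m(y)$, and $\mu=m/m(\Omega)$. Put
\begin{align*}
\D_u(g)&=\sum_{y,z}Q(y,z)\Phi_u(g(y),g(z)),\\
\Ent_m(g)&=m(\Omega)\Ent(g)=\min_{c>0}\sum_ym(y)\Phi_1(c,g(y)).
\end{align*}
Since $\sum Q(y,z)g(y)=\sum Q(y,z)g(z)$, we have $u(1-u)\D_u(g)=m(\Omega)\e(g^{1-u},g^u)$. The substitution $g=f^p$ therefore shows that the profile of the chain is
\begin{equation}\label{eq:prof}
\Lambda(u)=\inf_g\frac{\D_u(g)}{\Ent_m(g)},\qquad u\in\R .
\end{equation}
Similarly, with $F=\log f$ and $\chi(t)=e^t-1-t$,
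\begin{equation}\label{eq:prof0}
\Lambda(\infty)=\inf_F\frac{2\sum_{y,z}Q(y,z)\chi(F(z)-F(y))}{\min_c\sum_ym(y)(F(y)-c)^2}.
\end{equation}
Both infima are over non-constant functions. For a reversible chain, $\D_u(g)$ is the sum of $Q(y,z)\Psi_u(g(y),g(z))$ over unordered pairs $\{y,z\}$.

\begin{lemma}\label{lem:Phi}
Fix $s,t>0$.
\begin{enumerate}
\item[(1)] $\Phi_u(s,t)$ is non-decreasing in $u$ if $s\le t$, and non-increasing in $u$ if $s\ge t$.
\item[(2)] $u\Phi_u(s,t)$ is non-decreasing, $(1-u)\Phi_u(s,t)$ is non-increasing, and $u(1-u)\Phi_u(s,t)$ is concave in $u\in\R$.
\item[(3)] $\Psi_u(s,t)$ is a non-decreasing function of $|u-\frac12|$. In particular $\Psi_u(s,t)\ge4(\sqrt s-\sqrt t)^2$.
\item[(4)] There is a concave $\psi:(0,\infty)\to[0,\infty)$ with $\Psi_u(s,t)=\psi\big(\frac1{u(1-u)}\big)$ for $u\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is visible from the integral in \eqref{eq:Phi}. For (2), write
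\[
u\Phi_u(s,t)=s-t-t\,\frac{(s/t)^{1-u}-1}{1-u}.
\]
The last fraction is a difference quotient of the convex function $v\mapsto(s/t)^v$, so it is non-increasing in $u$. This proves the first claim, and the second follows from $\Phi_u(s,t)=\Phi_{1-u}(t,s)$. The third is the convexity of $u\mapsto s^{1-u}t^u$.

Let $\Delta=\log(s/t)$ and $G(\zeta)=\cosh(\Delta\sqrt{\zeta_+})$ for $\zeta\in\R$, where $\zeta_+=\max(\zeta,0)$. On $[0,\infty)$ the function $G$ is a power series with non-negative coefficients, and on $(-\infty,0]$ it is constant. Hence it is convex and non-decreasing on $\R$. With $\zeta=(u-\frac12)^2=\frac14-u(1-u)$, formula \eqref{eq:Psi} becomes
\[
\Psi_u(s,t)=2\sqrt{st}\;\frac{G(\frac14)-G(\zeta)}{\frac14-\zeta}.
\]
Monotonicity of difference quotients gives (3), which is the pointwise inequality behind \cite[Theorem 2.1]{MOS}. For (4), take
\[
\psi(\xi)=2\sqrt{st}\;\xi\Big(G\big(\tfrac14\big)-G\big(\tfrac14-\tfrac1\xi\big)\Big)\ge0 .
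\]
This has the form $\xi\,h(1/\xi)$ with $h$ concave on $(0,\infty)$. Such a function is concave: if $h$ is an infimum of affine functions $\alpha+\beta y$, then $\xi h(1/\xi)$ is the infimum of the affine functions $\alpha\xi+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sv}]
For $u=1/p$ we have $pp'=1/(u(1-u))$. Sum Lemma~\ref{lem:Phi}(4) over unordered pairs.
\end{proof}

\begin{lemma}\label{lem:usc}
The profile of any family is upper semicontinuous on $\Rh$. The profile of a product of finitely many chains, whose generator is the sum of the coordinate generators, is the minimum of their profiles.
\end{lemma}

\begin{proof}
For a fixed $g$, the ratio in \eqref{eq:prof} is continuous in $u\in\R$. For a fixed non-constant $f$ we have $\Ent(f^p)=\frac12p^2\Var(\log f)+O(p^3)$. So the ratio $pp'\e(f^{p-1},f)/\Ent(f^p)$ tends to $-2\e(1/f,f)/\Var(\log f)$ as $p\to0$. Thus near every point of $\Rh$ the profile is an infimum of continuous functions.

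The second claim is the usual tensorization \cite[Proposition 3.7]{MOS}, which does not use reversibility. Subadditivity of entropy and variance gives one inequality, and functions of one coordinate give the other.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{thm:rev} and~\ref{thm:gen}]
Monotonicity and concavity are preserved by sums and infima. So \eqref{eq:prof} and Lemma~\ref{lem:Phi}(2) give (a), (b) and (c).

For a reversible family, Lemma~\ref{lem:Phi}(3) shows that $\lambda$ is non-increasing on $(0,2]$. Upper semicontinuity extends this to $p=0$ and gives left-continuity. In (ii) we take for $\phi$ the infimum of the functions $\psi_g/\Ent(g)$, over all chains in the family and all non-constant $g>0$.
\end{proof}

\section{Networks and their approximation by chains}\label{sec:net}

\subsection{Entropy with two heavy points}
All our examples have two distinguished points $o$ and $x$, with masses $m(o)=1$ and $m(x)=\eps\le1$. The other points have negligible mass. Let $H_\eps(g)$ denote $\Ent_m$ of the restriction of $g$ to $\{o,x\}$, and put
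\[
d_\eps=\log(1+1/\eps).
\]
We write $\osc f=\max f-\min f$ and $\log_+t=\max(\log t,0)$.

We will use the log-Sobolev inequality for the generator $Id-\E$ \cite[Theorem A.1]{DSC}. On any finite probability space,
\begin{equation}\label{eq:dsc}
\Ent(f^2)\le\frac{\log(1/\mu_*-1)}{1-2\mu_*}\Var(f)\le\Big(2+\log\frac1{\mu_*}\Big)\Var(f),
\end{equation}
where the middle constant is $2$ if $\mu_*=1/2$. We also need the elementary bound
\begin{equation}\label{eq:elem}
\Phi_1(1,t)\le(4+\log_+t)(\sqrt t-1)^2,\qquad t>0 .
\end{equation}
For $t\le1$ it follows from Lemma~\ref{lem:Phi}(1). For $t>1$ use $\Phi_1(1,t)\le(t-1)\log t$ together with $\frac{\sqrt t+1}{\sqrt t-1}\log t\le\log t+4$.

\begin{lemma}\label{lem:two}
Let $g(o)=1$ and $g(x)=h$. Then
\begin{enumerate}
\item[(1)] $H_\eps(g)\le\eps(4+\log_+h)(\sqrt h-1)^2$;
\item[(2)] $H_\eps(g)\le\eps h\min(\log h,d_\eps)$ if $h\ge1$;
\item[(3)] $H_\eps(g)\ge d_\eps-2$ if $h=1/\eps$.
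\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $c=1$ in the definition of $\Ent_m$ and use \eqref{eq:elem}. With $\bar g=(1+\eps h)/(1+\eps)$ we have $H_\eps(g)=\eps h\log(h/\bar g)-\log\bar g$. If $h\ge1$, then $\bar g\ge1$ and $h/\bar g\le\min(h,1+1/\eps)$, which gives (2). If $h=1/\eps$, the formula equals $d_\eps+\log(1+\eps)-2\log2$.
\end{proof}

\begin{lemma}\label{lem:light}
Suppose that all points other than $o$ and $x$ have mass $\eta\le1$. Then for every $g>0$,
\[
H_\eps(g)\le\Ent_m(g)\le H_\eps(g)+|\Omega|\,\eta\Big(2+\log\frac{m(\Omega)}\eta\Big)(\osc\sqrt g)^2 .
\]
\end{lemma}

\begin{proof}
Merge $o$ and $x$ into one point of mass $1+\eps$, and give it the weighted mean $\bar g$ of $g(o)$ and $g(x)$ as its value. Call the resulting masses and function $m'$ and $g'$. The chain rule for entropy gives $\Ent_m(g)=H_\eps(g)+\Ent_{m'}(g')$. By \eqref{eq:dsc},
\[
0\le\Ent_{m'}(g')\le\Big(2+\log\frac{m(\Omega)}\eta\Big)\sum_{y\ne o,x}\eta\big(\sqrt{g(y)}-\sqrt{\bar g}\big)^2 .
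\]
It remains to note that $\bar g$ lies between $\min g$ and $\max g$.
\end{proof}

\subsection{Networks}
A \emph{network} $\N$ consists of a number $\eps\in(0,1]$, a finite set $V\supseteq\{o,x\}$, directed \emph{arcs} $(y,z)$ with weights $J(y,z)\ge0$, and undirected \emph{wires} $\{y,z\}$ with weights $W(y,z)>0$. We require that the wires connect $V$. The arcs need not satisfy any balance condition. For $g:V\to(0,\infty)$ and $u\in\R$ set
\[
\N_u(g)=\sum_{\text{arcs}}J(y,z)\Phi_u(g(y),g(z))+\sum_{\text{wires}}W(y,z)\big(\sqrt{g(y)}-\sqrt{g(z)}\big)^2
\]
and
\[
\Lambda_\N(u)=\inf_{g(o)\ne g(x)}\frac{\N_u(g)}{H_\eps(g)} .
\]
A wire behaves like a diffusion on an interval: its energy is the same for all $u$.

Given an integer $k\ge2$ and $\eta\in(0,1]$, we turn $\N$ into a chain as follows.
\begin{itemize}
\item Each wire is replaced by a path of $k$ edges through new vertices. Every edge of the path carries the flow $kW(y,z)/4$ in both directions.
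\item Each arc $(y,z)$ carries the flow $J(y,z)$.
\item If $J$ is not symmetric, then for each arc with $J(y,z)>0$ we add a \emph{return path}. This is a directed path of $k$ steps from $z$ to $y$ through new vertices, carrying the flow $J(y,z)$.
\item The masses are $m(o)=1$, $m(x)=\eps$, and $\eta$ at every other vertex.
\end{itemize}
The flows are balanced, so this is an irreducible chain. It is reversible if $J$ is symmetric. Denote its profile by $\Lambda_{k,\eta}$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item[(1)] For each $k\ge2$ and $\delta>0$ there is $\eta>0$ such that $1/\Lambda_{k,\eta}(u)\le1/\Lambda_\N(u)+\delta$ for all $u\in\R$.
\item[(2)] For each $u\in\R$ we have $\limsup_{k\to\infty}\sup_\eta\Lambda_{k,\eta}(u)\le\Lambda_\N(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:Phi}(3) and the Cauchy--Schwarz inequality, the path replacing a wire $\{y,z\}$ contributes at least $W(y,z)(\sqrt{g(y)}-\sqrt{g(z)})^2$ to $\D_u(g)$. Hence $\D_u(g)\ge\N_u(g|_V)$.

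We claim that $(\osc\sqrt g)^2\le K\D_u(g)$, with $K$ independent of $u$, $\eta$ and $g$. If $u\ge\frac12$, follow a simple directed path of positive flows from a minimum point of $g$ to a maximum point. By Lemma~\ref{lem:Phi}(1), each step $(y,z)$ along which $g$ increases satisfies
\[
2Q(y,z)\big(\sqrt{g(z)}-\sqrt{g(y)}\big)^2\le\D_u(g).
\]
The increments of $\sqrt g$ over these steps add up to at least $\osc\sqrt g$, which gives the claim. If $u\le\frac12$, use the decreasing steps of a path from a maximum point to a minimum point.

Lemma~\ref{lem:light} now yields $\Ent_m(g)\le(1/\Lambda_\N(u)+\delta)\D_u(g)$ for all $u$ and $g$, once $\eta$ is small enough.

(2) Fix $g$ on $V$ with $g(o)\ne g(x)$, and extend it so that $\sqrt g$ is affine along every new path. By \eqref{eq:Phi}, $\Phi_u(s,t)=2(\sqrt s-\sqrt t)^2(1+O(|s-t|))$ for $s,t$ in a compact subset of $(0,\infty)$. So the path replacing a wire contributes the energy of that wire plus $O(1/k)$, and a return path contributes $O(1/k)$. Thus $\D_u(g)\to\N_u(g|_V)$, while $\Ent_m(g)\ge H_\eps(g)$ for every $\eta$.
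\end{proof}

\section{Elementary profiles and the converse implications}\label{sec:elem}

\subsection{Elementary profiles}
Let $w>0$, $a,b\ge0$ and $u_1>1$, and put $I=(1-u_1,u_1)$. Define $\Gamma:\Rh\to(0,\infty]$ by
\begin{equation}\label{eq:Gamma}
\Gamma(u)=w+\frac a{u_+}+\frac b{(1-u)_+}\quad\text{for }u\in I,\qquad\Gamma(u)=\infty\quad\text{for }u\notin I .
\end{equation}
Here $0/0=0$, and $c/0=\infty$ for $c>0$.

\begin{proposition}\label{prop:elem}
Let $M,\delta>0$ and $\Gamma(u_0)<\infty$. There is a chain, reversible if $a=b$, whose profile satisfies $\Lambda\ge\min(\Gamma,M)$ on $\Rh$ and $\Lambda(u_0)\le\Gamma(u_0)+\delta$.
\end{proposition}

\begin{proof}
It suffices to find, for every small $\delta>0$, a network with
\begin{equation}\label{eq:goal}
\Lambda_\N\ge(1-\delta)\min(\Gamma,M)\ \text{ on }\R,\qquad\Lambda_\N(u_0)\le\Gamma(u_0)+3\delta,
\end{equation}
and with symmetric arcs if $a=b$. Indeed, Lemma~\ref{lem:approx}, with $k$ large and then $\eta$ small, gives a chain satisfying the same bounds up to errors which vanish with $\delta$. The error in the lower bound is a factor close to $1$, because $\min(\Gamma,M)$ is bounded. We remove it by multiplying the generator by a constant. The lower bound extends to $u=\infty$ by Lemma~\ref{lem:usc}.

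Fix $v_0,v$ with $\max(1,u_0,1-u_0)<v_0<v<u_1$, and let $\sigma>0$ be small. The network has three vertices $o,x,z$. Between $o$ and $x$ we put a wire of weight $w$, an arc $(x,o)$ of weight $a$, and an arc $(o,x)$ of weight $b$. We join $z$ to $o$ by a wire of weight $1/\sigma$, and to $x$ by two opposite arcs of weight $\sigma^{v-1}$. The vertex $z$ will cost almost nothing at $u_0$ and a great deal outside $I$.

By homogeneity we may assume $g(o)=1$. Write $g(x)=h$ and $g(z)=sh$. Then $\N_u(g)=h\,(\Gamma_h(u)+B_{h,s}(u))$, where
\begin{align*}
\Gamma_h(u)&=w(1-h^{-1/2})^2+a\,\Phi_u(1,1/h)+b\,\Phi_{1-u}(1,1/h),\\
B_{h,s}(u)&=\sigma^{-1}(\sqrt s-h^{-1/2})^2+\sigma^{v-1}\Psi_u(1,s).
\end{align*}
We choose $\sigma$, a threshold $h_0$, and $\eps$, in this order.

\emph{Choice of $\sigma$.} For $u>1$, \eqref{eq:Psi} gives $\Psi_u(1,s)\sim s^{1-u}/(u(u-1))$ as $s\to0$. Also $\Psi_{u_0}\le\Psi_{v_0}$ by Lemma~\ref{lem:Phi}(3). Since $v_0<v<u_1$, we can fix $\sigma<1/(4M)$ so small that
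\begin{equation}\label{eq:sigma}
\sigma^{v-1}\Psi_{u_0}(1,\delta\sigma)\le\delta,\qquad\sigma^{v-1}\Psi_{u_1}(1,4M\sigma)\ge M .
\end{equation}
Let $u\notin I$ and $h\ge1/(M\sigma)$. If $s\ge4M\sigma$, the first term of $B_{h,s}(u)$ is at least $M$. If $s<4M\sigma$, the second term is at least $M$, by \eqref{eq:sigma}, Lemma~\ref{lem:Phi}(3) and the fact that $\Psi_{u_1}(1,\cdot)$ decreases on $(0,1]$. So $B_{h,s}(u)\ge M$ for every $s>0$.

\emph{Choice of $h_0$.} As $h$ increases from $1$ to $\infty$,
\[
\Phi_u(1,1/h)=\int_{1/h}^1(\tau-1/h)\tau^{u-2}\,d\tau\ \nearrow\ \frac1{u_+}.
\]
Hence $\min(\Gamma_h,M)$ increases to $\min(w+a/u_++b/(1-u)_+,M)$. This limit is continuous and positive on the closure of $I$, so the convergence is uniform there by Dini's theorem. Together with the previous step, this gives $h_0>1$ such that
\begin{equation}\label{eq:large}
\N_u(g)\ge(1-\delta)\min(\Gamma(u),M)\,h\qquad\text{for all }u\in\R,\ h\ge h_0,\ s>0 .
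\end{equation}

\emph{Choice of $\eps$.} For $h\ge h_0$, \eqref{eq:large} and Lemma~\ref{lem:two}(2) give
\[
\eps d_\eps\frac{\N_u(g)}{H_\eps(g)}\ge(1-\delta)\min(\Gamma(u),M).
\]
For $h<h_0$, $h\ne1$, the wire $\{o,x\}$ and Lemma~\ref{lem:two}(1) give
\[
\eps d_\eps\frac{\N_u(g)}{H_\eps(g)}\ge\frac{w\,d_\eps}{4+\log h_0},
\]
which exceeds $M$ when $\eps$ is small.

For the upper bound take $h=1/\eps$ and $s=\delta\sigma$, with $\eps\le\delta\sigma$. Then $\Gamma_h(u_0)\le\Gamma(u_0)$, and $B_{h,s}(u_0)\le2\delta$ by \eqref{eq:sigma}. Lemma~\ref{lem:two}(3) gives
\[
\eps d_\eps\Lambda_\N(u_0)\le\frac{d_\eps}{d_\eps-2}\big(\Gamma(u_0)+2\delta\big)\le\Gamma(u_0)+3\delta
\]
for small $\eps$. Multiplying all weights by $\eps d_\eps$, we obtain \eqref{eq:goal}.
\end{proof}

For non-reversible chains the point $u=\infty$ needs a separate example.

\begin{proposition}\label{prop:inf}
Let $c,M,U,\delta>0$. There is a chain with $\Lambda\ge c$ on $\Rh$, $\Lambda\ge M$ on $[-U,U]$, and $\Lambda(\infty)\le c+\delta$.
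\end{proposition}

\begin{proof}
Take the network on $\{o,x\}$ with $\eps=1$, a wire of weight $c$, and one arc $(x,o)$ of weight $a=M(U+1)$. By \eqref{eq:dsc} with $\mu_*=1/2$, we have $H_1(g)\le(\sqrt{g(x)}-\sqrt{g(o)})^2$. So $\Lambda_\N\ge c$ on $\R$. By Lemma~\ref{lem:Phi}(2), $\Phi_u\ge\Phi_{1/2}/(2U+2)$ for $|u|\le U$. So $\Lambda_\N\ge M$ on $[-U,U]$.

In the associated chain let $F(o)=0$ and $F(x)=t>0$, and let $F$ be affine along both new paths. The denominator in \eqref{eq:prof0} is at least $t^2/2$. The sum in the numerator is
\[
a\chi(-t)+\frac{k^2c}4\big(\chi(t/k)+\chi(-t/k)\big)+ka\chi(t/k),
\]
which tends to $a\chi(-t)+ct^2/4\le at+ct^2/4$ as $k\to\infty$. Therefore
\[
\limsup_{k\to\infty}\,\sup_\eta\Lambda_{k,\eta}(\infty)\le c+4a/t
\]
for every $t>0$. Choose $k$ large, then choose $\eta$ by Lemma~\ref{lem:approx}(1), and multiply the generator by a constant slightly larger than $1$. The lower bound at $\infty$ again follows from Lemma~\ref{lem:usc}.
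\end{proof}

\subsection{The converse implications}
We can now complete the proofs of the two characterizations. In both, we show the following for every exponent and every $\delta>0$: there is a chain whose profile is at least the given function everywhere, and exceeds it by at most $\delta$ at that exponent. The family of all these chains then has the given function as its profile.

This also yields the final assertion of each theorem. By Lemma~\ref{lem:usc}, the sets $\{(u,t):\Lambda(u)<t\}$ attached to the members of the family are open in $\Rh\times\R$. By Lindel\"of's theorem countably many of them have the same union, so a countable subfamily has the same profile. The products of its first $j$ members are single chains, and their profiles decrease to the given function as $j\to\infty$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:rev}]
Let $M=\lambda(0)+1$, and fix $p_0\in[0,2]$.

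If $p_0\in(1,2]$, let $w+a\xi$ be a supporting line of $\phi$ at $\xi=p_0p_0'$. It is non-negative on $(0,\infty)$, so $w,a\ge0$. Increase $w$ and $a$ slightly to make them positive, and take $b=a$ and $u_1=2$ in \eqref{eq:Gamma}. Then $\Gamma(1/p)=w+a\,pp'$ for $p\in(1,2]$, and $\Gamma(1/p)=\infty$ for $p\in[0,1]$. So $\Gamma(1/p)\ge\lambda(p)$ on $[0,2]$, with near equality at $p_0$. Apply Proposition~\ref{prop:elem} with $u_0=1/p_0$.

If $p_0\in(0,1]$, choose $p_1<p_0$ close to $p_0$. Take $a=b=0$, $u_1=1/p_1$, and $w$ slightly larger than $\lambda(p_1)$. Then $\Gamma(1/p)=w\ge\lambda(p)$ on $(p_1,2]$, and $\Gamma(1/p)=\infty$ on $[0,p_1]$. By left-continuity, $w$ is as close to $\lambda(p_0)$ as we wish. Apply Proposition~\ref{prop:elem} again.

If $p_0=0$, take $L=c(Id-\E)$ on the uniform two-point space. It has $C_0=C_2=2/c$ by \eqref{eq:dsc} and the Poincar\'e inequality, so its profile is the constant $2c$. Choose $2c=\lambda(0)+\delta$.
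\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:gen}]
An upper semicontinuous function on the compact space $\Rh$ is bounded above. Let $M>\sup\Lambda$, and fix $u_0\in\Rh$. In the first three cases we take $w>0$ small and find $\Gamma\ge\Lambda$ of the form \eqref{eq:Gamma} with $\Gamma(u_0)$ close to $\Lambda(u_0)$. Proposition~\ref{prop:elem} then applies.

If $0<u_0<1$, let $a(1-u)+bu$ be a supporting line of the concave function $u(1-u)\Lambda(u)$ at $u_0$. It is non-negative on $(0,1)$, so $a,b\ge0$. We have $\Lambda(u)\le a/u+b/(1-u)$ on $(0,1)$, with equality at $u_0$. Increase $a$ and $b$ slightly, so that $\Gamma=\infty$ outside $(0,1)$, and take $u_1=2$.

If $1\le u_0<\infty$, take $u_1>u_0$ close to $u_0$, $b=0$, and $a$ slightly larger than $u_1\Lambda(u_1)$. By (a), $\Lambda(u)\le a/u$ on $(0,u_1)$, and $\Gamma=\infty$ outside this interval. By upper semicontinuity, $a/u_0$ exceeds $\Lambda(u_0)$ by as little as we wish.

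The case $-\infty<u_0\le0$ is the same after exchanging $u$ with $1-u$, $a$ with $b$, and (a) with (b).

If $u_0=\infty$, let $c=\Lambda(\infty)+\delta$. By upper semicontinuity there is $U$ such that $\Lambda\le c$ outside $[-U,U]$. Apply Proposition~\ref{prop:inf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The inequality is the concavity of $\phi$. Given values of $\lambda(p)$ and $\lambda(q)$, let $w+a\xi$ be the affine function taking these values at $pp'$ and $qq'$. Conditions \eqref{eq:mos} and \eqref{eq:mos2} say precisely that $a\ge0$ and $w\ge0$. Apply Theorem~\ref{thm:rev} with $\phi(\xi)=\min(w+a\xi,\lambda(q))$ and with the profile equal to $\lambda(q)$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
For the first claim, extend the function to $[1,2]$ by a constant and apply Theorem~\ref{thm:rev}.

For the second, fix $i$. Consider the profile equal to $8/c_1$ on $[0,p_{i-1}]$ and to $4/c_i$ elsewhere; for $i=1$ it is constant. Approximate it by a single chain and rescale. This gives a reversible chain with $C_{p_i}=c_i$ and $C_{p_j}<c_j$ for $j\ne i$. The product of these $k$ chains has the required constants.
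\end{proof}

\section{Chains with a given number of states}\label{sec:n}

In this section we prove Theorem~\ref{thm:n}. We put $u=1/p>1$, so that $u/(u-1)=1/(1-p)$. The letter $K$ denotes large constants which depend only on $p$ and $q$ and may change from line to line. By \eqref{eq:Psi},
\begin{equation}\label{eq:size}
\Psi_u(s,t)\le Ks^ut^{1-u}\ \text{ if }s\ge t,\qquad\Psi_u(s,t)\ge K^{-1}s^ut^{1-u}\ \text{ if }s/t\ge e .
\end{equation}

\subsection{The upper bound}
A function on $n$ points which takes a very large value must have a large gap in its range. For $p<1$ the edges crossing this gap pay for the entropy.

\begin{proof}[Proof of Theorem~\ref{thm:n}(i)]
Take $m=\mu$, and assume $C_0<\infty$. By \cite[Lemma 3.1]{MOS}, $\Var(f)\le\frac12C_0\,\e(f,f)$ for all $f$. Normalize $g>0$ so that $1$ is both a value and a median of $g$. We will bound $\E\Phi_1(1,g)$, which is at least $\Ent(g)$.

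Choose $R=Kn(1-p)^{-n}\ge1$ with $K$ so large that
\begin{equation}\label{eq:R}
\ell\ge(1-p)^{-n}(u-1+\log\ell)\qquad\text{for all }\ell>R .
\end{equation}
A median differs from the mean by at most one standard deviation. So by \eqref{eq:elem} and Lemma~\ref{lem:Phi}(3), the points where $\log g\le R$ contribute at most
\[
(4+R)\,\E(\sqrt g-1)^2\le2(4+R)\Var(\sqrt g)\le KR\,C_0\,\D_u(g).
\]

Now let $y$ be a point with $\ell=\log g(y)>R$. Let $0=t_0<\dots<t_k=\ell$ be the values of $\log g$ in $[0,\ell]$, so that $k<n$. Put $B=u-1+\log\ell$. There is an index $i\ge1$ with
\begin{equation}\label{eq:gap}
(u-1)(t_i-t_{i-1})\ge\ell-t_i+B .
\end{equation}
Otherwise $\ell-t_{i-1}+B<(\ell-t_i+B)/(1-p)$ for all $i$. This would give $\ell+B<(1-p)^{-k}B$, contrary to \eqref{eq:R}.

The set $S=\{\log g\ge t_i\}$ contains $y$ and has measure at most $1/2$. The Poincar\'e inequality for its indicator shows that the total flow from $S$ to its complement is at least $\mu(y)/C_0$. Outside $S$ we have $\log g\le t_{i-1}$, and $t_i-t_{i-1}\ge1$ by \eqref{eq:gap}. Hence \eqref{eq:size} and \eqref{eq:gap} give
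\[
KC_0\,\D_u(g)\ge\mu(y)\,e^{t_i+(u-1)(t_i-t_{i-1})}\ge\mu(y)\,\ell e^\ell\ge\mu(y)\,\Phi_1(1,g(y)).
\]
There are fewer than $n$ such points $y$. Altogether $\Ent(g)\le K(R+n)\,C_0\,\D_u(g)$, as required.
\end{proof}

\subsection{The lower bound}
The example is a path on which the gaps are nearly as large as the preceding proof permits. We add chords, which play the role of the vertex $z$ in Proposition~\ref{prop:elem}.

\begin{proof}[Proof of Theorem~\ref{thm:n}(ii)]
By \eqref{eq:mos} we may assume $q>0$. Let $v=1/q>u$, and fix constants with
\[
0<\kappa<\kappa'<1,\qquad u-1<\beta<\kappa(v-1).
\]
Let $N=n-1$ be large. Define $\ell_0=1$ and
\[
\ell_{j+1}=\ell_j+\frac{\ell_j-\kappa'\min(\ell_j,N^2)}{u-1}.
\]
With $\theta=1+(1-\kappa')/(u-1)>1$, we always have $\theta\ell_j\le\ell_{j+1}\le\ell_j/(1-p)$. While $\ell_j\le N^2$ we have $\ell_{j+1}=\theta\ell_j$, and this lasts for $O(\log N)$ steps. Afterwards $\ell_j-\kappa'N^2$ is multiplied by $1/(1-p)$ at each step. Putting $\eps=e^{1-\ell_N}$, so that $\ell_N-1\le d_\eps\le\ell_N$, we obtain
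\begin{equation}\label{eq:d}
N^{-K}(1-p)^{-N}\le d_\eps\le(1-p)^{-N}.
\end{equation}

Let $\Omega=\{0,\dots,N\}$, $x=0$ and $o=N$. The masses are $m(o)=1$, $m(x)=\eps$, and $\eps^2$ elsewhere. The flows are symmetric. Each edge $\{j,j+1\}$ carries $c_j=\exp(\kappa\min(\ell_j,N^2))$, and in addition each chord $\{0,j\}$, $j\ge1$, carries $e^{-\beta\ell_j}$. Since $m(\Omega)\le2$, we have $\log(1/\mu_*)\le2d_\eps+1$. By \eqref{eq:d} it is therefore enough to prove
\begin{equation}\label{eq:twobounds}
\Lambda(u)\le\frac K{\eps d_\eps}\qquad\text{and}\qquad\Lambda(v)\ge\frac1{K\eps}.
\end{equation}

For the first bound take $g(j)=e^{\ell_N-\ell_j}$, so that $g(o)=1$ and $g(x)=1/\eps$. By \eqref{eq:size} and the definition of $\ell_{j+1}$,
\[
\D_u(g)\le Ke^{\ell_N}\sum_{j=0}^N\Big(e^{-(\kappa'-\kappa)\min(\ell_j,N^2)}+e^{-(\beta-u+1)\ell_j}\Big)\le\frac K\eps .
\]
On the other hand, $\Ent_m(g)\ge d_\eps-2$ by Lemmas~\ref{lem:two}(3) and~\ref{lem:light}.

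For the second bound let $g>0$ be arbitrary, normalized by $g(o)=1$, and put $h=g(x)$. If $\ell_j\le N^2/2$, then
\[
\sum_{j\le i<N}\frac1{c_i}\le\sum_{i\ge j}e^{-\kappa\ell_i}+Ne^{-\kappa N^2}\le Ke^{-\kappa\ell_j}.
\]
So Lemma~\ref{lem:Phi}(3) and the Cauchy--Schwarz inequality along the path give, for such $j$,
\begin{equation}\label{eq:res}
\big(\sqrt{g(j)}-1\big)^2\le Ke^{-\kappa\ell_j}\D_v(g),\qquad(\osc\sqrt g)^2\le K\D_v(g).
\end{equation}
We have $n\eps^2(2+\log(2/\eps^2))\le\eps$ for large $N$. By Lemma~\ref{lem:light} and \eqref{eq:res}, it remains to show that $H_\eps(g)\le K\eps\D_v(g)$. If $\log h\le\theta$, this follows from Lemma~\ref{lem:two}(1) and \eqref{eq:res}.

Suppose that $\log h>\theta$. Let $\tau=\min(\log h,N^2/2)$, and let $j$ be the largest index with $\ell_j\le\tau$. Then $j\ge1$ and $\ell_j\ge\tau/\theta$. Put $A=\D_v(g)/h$ and $s=g(j)/h$. From \eqref{eq:res} we get $A\ge1/K$ and
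\[
s\le\frac2h+KAe^{-\kappa\ell_j}\le K(1+A)e^{-\kappa\ell_j}.
\]
The chord $\{0,j\}$ gives
\[
A\ge e^{-\beta\ell_j}\Phi_v(s,1)\ge e^{-\beta\ell_j}\,\frac{s^{1-v}-v}{v(v-1)}.
\]
Combining the two displays, we find $e^{(\kappa(v-1)-\beta)\ell_j}\le K(1+A)^v$. Since $\kappa(v-1)>\beta$ and $A\ge1/K$, it follows that $A\ge K^{-1}e^{\tau/K}$. By the upper bound in \eqref{eq:d}, this implies $A\ge K^{-1}\min(\log h,d_\eps)$. Lemma~\ref{lem:two}(2) now gives $H_\eps(g)\le K\eps hA=K\eps\D_v(g)$, which completes the proof of \eqref{eq:twobounds}.
\end{proof}

\section{Observations and open problems}

\subsection{Reverse hypercontractivity without reversibility}
Let $\|f\|_p=(\E f^p)^{1/p}$. For reversible chains, $1$-logSob with constant $C$ gives $\|T_tf\|_q\ge\|f\|_p$ for $q<p<1$ and $t\ge\frac C4\log\frac{1-q}{1-p}$ \cite[Theorem 1.10]{MOS}. The same differentiation argument applies without reversibility, and Theorem~\ref{thm:gen} shows that the resulting loss is unavoidable.

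\begin{corollary}
If a chain satisfies $1$-logSob with constant $C$, then $\|T_tf\|_q\ge\|f\|_p$ for all $f>0$, $0<q<p<1$ and
\[
t\ge\frac C4\log\frac{p(1-q)}{q(1-p)} .
\]
The factor $C/4$ cannot be lowered, even if $p$ is fixed and $q$ is close to $p$.
\end{corollary}

\begin{proof}
By (a), $s$-logSob holds with constant $C/s$ for $0<s<1$. Let $t(s)=\frac C4\log\frac{p(1-s)}{s(1-p)}$ and $f_s=T_{t(s)}f$ for $0<s\le p$. Direct differentiation gives
\[
\frac d{ds}\log\|f_s\|_s=\frac{\Ent(f_s^s)-\frac{C}{4s}\,ss'\,\e(f_s^{s-1},f_s)}{s^2\,\E f_s^s}\le0 .
\]
Hence $\|T_{t(q)}f\|_q\ge\|f\|_p$, and larger times follow from Jensen's inequality.

Suppose the estimate holds with $C'$ in place of $C$ for all $q$ close to $p$. The same formula at $s=p$ then gives $p$-logSob with constant $C'/p$. The function $\Lambda(u)=4/(C\max(u,1))$, with $\Lambda(\infty)=4/C$, satisfies the conditions of Theorem~\ref{thm:gen}. A family with this profile has $C_1=C$ and $C_p=C/p$, so $C'\ge C$.
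\end{proof}

\subsection{Open problems}
\begin{enumerate}
\item[(I)] Theorems~\ref{thm:rev} and~\ref{thm:gen} describe the profiles of families, and hence those of single chains up to pointwise approximation. We do not know which functions are exactly the profile of one finite chain.
\item[(II)] The bounds in Theorem~\ref{thm:n} differ by a power of $n$. Is the supremum of $C_p/C_q$ over reversible chains on $n$ points of exact order $(1-p)^{-n}$?
\end{enumerate}

\end{document}
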